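\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\vac}{\varnothing}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Zelevinsky's theorem without positivity]
{Signed layered graphs and Zelevinsky's theorem without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelevinsky proved that a positive self-adjoint Hopf algebra over $\Z$ is a
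tensor product of copies of the ring of symmetric functions. We give the
complete classification when structure constants of both signs are allowed:
exactly four new factors appear. One of them carries a Murnaghan--Nakayama rule
and defines a new self dual layered graph, exponentially smaller than the ribbon
graph. As applications we classify the irreducible self dual layered graphs
with integer structure constants, and the orthonormal bases of symmetric
functions with the same property.
\end{abstract}

\maketitle

\section{Introduction}

The Murnaghan--Nakayama rule computes the characters of the symmetric group as
signed numbers of paths in the \emph{ribbon graph} $GR$, whose vertices are
partitions and whose edges add ribbons. White~\cite{White} obtained the
orthogonality of the columns of the character table from a Schensted
correspondence for these paths. Gouyou-Beauchamps and Nadeau~\cite{GN} derived
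such a correspondence from the commutation relations of the up and down
operators of $GR$. This led them to define \emph{self dual layered graphs}, a
signed version of the differential posets of Stanley~\cite{Stanley} and the dual
graded graphs of Fomin~\cite{Fomin}, and to ask whether there are other
interesting examples.

Behind this question lies another: how much of the theory of Schur functions is
forced by orthogonality and integrality? In the absence of signs the answer is a
theorem of Zelevinsky~\cite{Zel}. A graded connected Hopf algebra over $\Z$,
with an orthonormal basis for which product and coproduct are adjoint and have
\emph{nonnegative} structure constants, is a tensor product of copies of the
ring $\Lambda$ of symmetric functions. Positivity is used throughout the proof.
It is not available for signed enumerations, nor for virtual characters such as
those produced by Lusztig induction.
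\medskip

We remove the positivity assumption. The tensor decomposition survives, and
there are now exactly five possible factors:
\[
\Lambda,\qquad X,\qquad T_0,\qquad T_+,\qquad T_- .
\]
The exceptions come from three coincidences among root lattices. The algebra $X$
comes from $A_3=D_3$. The algebras $T$ come from $A_1\oplus A_1=D_2$, and there
are three of them because of the triality of $D_4$.

The algebra $X$ answers the question of Gouyou-Beauchamps and Nadeau. Its graph
$GX$ satisfies the relations of $GR$ for all lengths not divisible by $4$, and
its signed path counts form square tables with both orthogonality relations. It
has fewer vertices than Young's lattice in every rank $n\ge4$. Every irreducible
self dual layered graph with integer structure constants is a product of dilated
copies of $GR$ and $GX$.
\medskip

Section~\ref{s:def} defines the algebras and graphs to be classified, and
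Section~\ref{s:col} introduces the colored partitions that index the new bases.
The main results are stated in Section~\ref{s:main}. The four exceptional
algebras are constructed in Section~\ref{s:alg}. Section~\ref{s:local} studies
the passage from one degree to the next, and Section~\ref{s:global} assembles
these steps into the classification; one computation is postponed to
Appendix~\ref{s:app}. Section~\ref{s:tables} contains the applications to graphs
and character tables, and Section~\ref{s:ext} indicates what is left open.

\section{Self-adjoint Hopf algebras and layered graphs}\label{s:def}

\subsection{Hopf algebras}

A \emph{lattice} is a free $\Z$-module of finite rank with a positive definite
integral scalar product, and the \emph{norm} of $v$ is $\ip vv$. A lattice is
\emph{standard} if it has an orthonormal basis. This basis is then unique up to
signs.

\begin{definition}
An \emph{SH-algebra} is a graded connected Hopf algebra
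$H=\bigoplus_{n\ge0}H_n$ over $\Z$, in which the $H_n$ are mutually orthogonal
standard lattices and
\[
\ip{ab}{c}=\ip{a\otimes b}{\Delta c}\qquad(a,b,c\in H).
\]
\end{definition}

As in~\cite{Zel}, the product of $H\otimes H$ involves no signs. An isomorphism
of SH-algebras is a graded ring isomorphism preserving scalar products. Tensor
products of SH-algebras are SH-algebras; infinite ones are allowed if each degree
keeps finite rank. The \emph{dilation} $H[d]$ is $H$ with all degrees multiplied
by $d$. We write
\[
L_n(H)=\sum_{0<i<n}H_iH_{n-i}
\]
for the lattice of decomposable elements of degree $n$.

A \emph{Fock space} is a polynomial ring $\Q[p_a]$ in primitive variables of
positive degrees, finitely many in each degree, in which the monomials are
orthogonal and $\prod p_a^{m_a}$ has norm $\prod\alpha_a^{m_a}m_a!$ for given
rationals $\alpha_a>0$. Its product and coproduct are adjoint. The next lemma is
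classical; see~\cite{Zel} or~\cite[\S3.1]{GrRe}.

\begin{lemma}\label{l:fock}
If $H$ is an SH-algebra, then $H\otimes\Q$ is a Fock space. Conversely, if the
$\Z$-span of a homogeneous orthonormal basis of a Fock space is a ring, it is an
SH-algebra.
\end{lemma}

\begin{proof}
By adjunction, the primitive elements of degree $n$ in $H\otimes\Q$ form the
orthogonal complement of $L_n(H)$. Hence primitive elements generate
$H\otimes\Q$. They commute, because their commutators are both primitive and
decomposable. Take a homogeneous orthogonal basis $(p_a)$ of them. Adjunction
gives the stated scalar products of monomials, which are therefore independent.
In the converse, $\Delta$ has integer coefficients by adjunction.
\end{proof}

\subsection{Layered graphs}

Following~\cite[\S10.3]{GN}, a \emph{layered graph} has a vertex set
$V=\bigsqcup_{n\ge0}V_n$ with finite levels and $V_0=\{O\}$, and signed edges
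between different levels; we allow no multiple edges. Let $U_k$ send a vertex to
the signed sum of its neighbors $k$ levels higher, and let $D_k$ be the transpose
of $U_k$. The graph is \emph{self dual} if
\begin{equation}\label{e:sd}
D_kU_l-U_lD_k=\delta_{kl}\,\alpha_k\operatorname{Id}
\end{equation}
for some integers $\alpha_k\ge0$. For $GR$ the operator $U_k$ is multiplication
by the power sum $p_k$ in the Schur basis, and $\alpha_k=k$.

Every differential poset satisfies~\eqref{e:sd}, with $U_k=0$ for $k>1$, so some
condition is needed to single out analogues of character tables. Call a self dual
graph \emph{irreducible} if the vectors $U_{k_1}\cdots U_{k_\ell}O$ span $\Q V$,
or equivalently if only multiples of $O$ are killed by all the $D_k$.

In an irreducible graph the $U_k$ commute. Indeed $C=[U_k,U_l]$ commutes with
every $D_j$, so if $v$ were a vertex of least level with $Cv\ne0$, then all the
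$D_j$ would kill $Cv$. Since $\alpha_k$ is the norm of $U_kO$, we have $U_k=0$
when $\alpha_k=0$. Thus $f\mapsto f(U)O$ is an isometry from the Fock space
$\Q[p_k:\alpha_k>0]$ onto $\Q V$, and we can multiply vertices.

\begin{definition}
An irreducible self dual layered graph is \emph{multiplicative} if every product
of two vertices is an integer combination of vertices.
\end{definition}

For $GR$ these integers are the Littlewood--Richardson coefficients. Two graphs
are \emph{equivalent} if they become isomorphic after replacing some vertices $v$
by $-v$ and some operators $U_k$ by $-U_k$.

\section{Colored partitions}\label{s:col}

\subsection{Definitions}

Let $E=\R\oplus\R\iota$ with $\iota^2=\pm1$, and write $\re(s+t\iota)=s$ and
$\im(s+t\iota)=t$. When $\iota^2=1$ put $\rho_\pm=(1\pm\iota)/\sqrt2$, so that
\[
\rho_\pm^2=1\pm\iota,\qquad \iota\rho_\pm=\pm\rho_\pm,\qquad \rho_+\rho_-=0 .
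\]
We treat four \emph{types} at once. Each assigns a set of colors in $E$ to every
integer $\ell$:
\[
\begin{array}{c|c|c|c}
\text{type}&\iota^2&\ell\text{ even}&\ell\text{ odd}\\ \hline
X&1&1,\ \iota&\rho_+\\
T_0&1&1,\ \iota&\rho_+,\ \rho_-\\
T_-&1&1,\ \iota&1,\ \iota\\
T_+&-1&1,\ \iota&1,\ \iota
\end{array}
\]
Let $\cB$ be the set of elements $b=uz^\ell$ of $E[z,z^{-1}]$, where $u$ is a
color of $\ell$; we call $|b|=\ell$ the \emph{level} of $b$. The $\Z$-span $W$ of
$\cB$ is a commutative ring. The set $\cB$ is orthonormal for the scalar product
that makes the $z^\ell$ and $\iota z^\ell$ orthonormal. The transpose of
multiplication by $a\in W$ is multiplication by the element $\bar a\in W$
obtained by inverting $\iota$ and $z$.

We need a second symmetric bilinear form on $W$:
\[
B(uz^\ell,u'z^m)=\delta_{\ell,-m}\,\beta_\ell(uu'),\qquad
\beta_\ell=\begin{cases}\re&\text{in type $X$ if }\ell\equiv2\pmod4,\\
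(-1)^\ell\im&\text{otherwise.}\end{cases}
\]
For each $b\in\cB$ there is an element $b^*\in\pm\cB$, of level $-|b|$, with
$B(b^*,c)=\delta_{bc}$ for all $c\in\cB$. In level $0$ we have $\iota^*=1$. Let
$\cB^+$ consist of $\iota$ and the elements of $\cB$ of positive level. The
elements $b$ and $b^*$, for $b\in\cB^+$, form a basis of $W$, and
$B(b,c)=B(b^*,c^*)=0$ for $b,c\in\cB^+$.

\begin{definition}
A \emph{colored partition} is a finite subset of $\cB^+$ of even cardinality. Its
\emph{size} is the sum of the levels of its elements.
\end{definition}

The element $\iota$ only adjusts the parity. So a colored partition is just a
finite set of colored positive integers, its \emph{parts}.

The set $\cA$ of \emph{generators} consists of the elements of $\cB$ of odd
positive level and, in type $X$ only, of the elements $(1-\iota)z^k$ for
$k=2,6,10,\dots$. For $a\in\cA$, multiplication by $a$ and by $\bar a$ is skew
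for $B$. In the types $T$ this is due to the sign $(-1)^\ell$. In type $X$ one
also uses that $\re$ and $\im$ agree on multiples of $1+\iota$ and are opposite
on multiples of $1-\iota$, and that $1-\iota$ kills the odd levels.

For $a\in W$ and $b,c\in\cB$, let $m_a(b,c)=B(b^*,ac^*)$ be the coefficient of
$b$ in $ac^*$. If $a\in\cA$, it is antisymmetric in $b$ and $c$, and we let
$\cE(a)$ be the set of pairs $\{b,c\}\subset\cB^+$ with $m_a(b,c)\neq0$.

\begin{lemma}\label{l:count}
Let $a\in\cA$ have level $k$. Then $m_a$ takes values in $\{0,\pm1\}$ and
$\cE(a)$ has $k$ elements. For odd $k$, the sets $\cE(a)$ with $|a|=k$ partition
the set of pairs of size $k$ in $\cB^+$.
\end{lemma}

\begin{proof}
Let $k$ be odd. A pair of size $k$ has exactly one element $c$ of even level. For
such $c$, multiplication by $c^*$ is, up to signs, a bijection from the elements
of $\cB$ of level $k$ to those of level $k-|c|$. There are $k$ elements of even
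level less than $k$ in $\cB^+$, and the claims follow. If $a=(1-\iota)z^k$, then
$m_a(b,c)=\pm1$ when $|b|,|c|$ are even with sum $k$, and $m_a(b,c)=0$ otherwise.
The number of such pairs in $\cB^+$ is $2+4\cdot\frac{k-2}4=k$.
\end{proof}

\subsection{Operations on colored partitions}

Fix an order on $\cB^+$. Its finite subsets then form an orthonormal basis of the
exterior algebra on $\cB^+$. For $b\in\cB^+$, let $\psi(b)$ be exterior
multiplication by $b$ and let $\psi(b^*)$ be its transpose. Extending $\psi$
linearly to $W$, we get
\begin{equation}\label{e:cliff}
\psi(v)\psi(w)+\psi(w)\psi(v)=B(v,w).
\end{equation}
For $a\in\cA$ or $\bar a\in\cA$, define
\[
U_a=\sum_{\{b,c\}\subset\cB}m_a(b,c)\,\psi(b)\psi(c)
=\frac12\sum_{b,c\in\cB}\ip b{ac}\,\psi(b)\psi(c)^{T}.
\]
Only finitely many terms act on a given subset. The second expression shows that
the transpose $D_a$ of $U_a$ equals $U_{\bar a}$. Each $\psi(b)$ inserts or
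deletes one given element, so the first expression shows that $U_a$ acts on
colored partitions by a matrix with entries $0,\pm1$.

\begin{proposition}\label{p:heis}
For $a,a'\in\cA$ we have $[U_a,U_{a'}]=0$ and
$[D_a,U_{a'}]=\delta_{aa'}\,|a|\operatorname{Id}$.
\end{proposition}

\begin{proof}
From~\eqref{e:cliff} and the skewness of $a$ we get
\begin{equation}\label{e:ad}
[U_a,\psi(v)]=\psi(av),
\end{equation}
and similarly for $\bar a$. As $W$ is commutative, both commutators in the
statement commute with every $\psi(v)$. Such an operator sends the empty set
$\vac$ to a vector killed by all deletions, hence to a multiple of $\vac$, and is
therefore a scalar. The first scalar vanishes because $[U_a,U_{a'}]$ increases
sizes. The second is $\ip{U_a\vac}{U_{a'}\vac}$, which is given by
Lemma~\ref{l:count}.
\end{proof}

In type $X$ there is one generator of each level $k$ not divisible by $4$. So the
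operators $U_a$ define a self dual layered graph $GX$, with $\alpha_k=k$ if
$4\nmid k$ and $\alpha_k=0$ otherwise. Its vertices are the finite subsets of
\[
\{1,\ 2,\ 2',\ 3,\ 4,\ 4',\ 5,\ 6,\ 6',\dots\}.
\]
An edge of length $k$, where $4\nmid k$, creates a part $k$, or creates two parts
with sum $k$, or replaces a part by one that is larger by $k$. All colors are
allowed, but for even $k$ only even parts may be involved.

\section{Main results}\label{s:main}

For each type, let $\cF$ be the Fock space $\Q[p_a:a\in\cA]$ in which $p_a$ has
degree and norm $|a|$.

\begin{theorem}\label{t:exist}
In each of the four types, for every colored partition $\la$ there is a unique
$S_\la\in\cF$ with $S_\la(U)\vac=\la$. The $S_\la$ form an orthonormal basis of
$\cF$, and their $\Z$-span is a ring.
\end{theorem}

By Lemma~\ref{l:fock} this ring is an SH-algebra. We denote it by its type, $X$,
$T_0$, $T_+$ or $T_-$. Our principal result says that there is nothing else.

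\begin{theorem}\label{t:main}
Every SH-algebra is isomorphic to a tensor product $\bigotimes_jK_j[d_j]$ with
$K_j\in\{\Lambda,X,T_0,T_+,T_-\}$. The multiset of pairs $(K_j,d_j)$ is uniquely
determined.
\end{theorem}

In particular, positivity follows from a condition on the ring alone.

\begin{corollary}\label{c:pos}
For an SH-algebra $H$ the following are equivalent:
\begin{enumerate}
\item the signs of the basis can be chosen so that all structure constants are
nonnegative;
\item $H$ is a polynomial ring over $\Z$;
\item $H/2H$ has no nonzero nilpotent element.
\end{enumerate}
\end{corollary}

For graphs, $G[d]$ denotes $G$ with all levels multiplied by $d$, and $\times$ is
the Cartesian product. Let $v_2$ be the $2$-adic valuation.

\begin{theorem}\label{t:graph}
Up to equivalence, the multiplicative irreducible self dual layered graphs are
the finite or infinite products $G_1[d_1]\times G_2[d_2]\times\cdots$ in which
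$v_2(d_{j+1})\ge v_2(d_j)+2$ and every $G_j$ is $GX$, except that the last factor
of a finite product may be $GR$. Apart from the one-vertex graph, $GR$ and $GX$
are the only ones that are connected by their edges of length $1$.
\end{theorem}

\section{The exceptional algebras}\label{s:alg}

\subsection{Proof of Theorem~\ref{t:exist}}

By Proposition~\ref{p:heis}, the map $f\mapsto f(U)\vac$ preserves scalar
products. It maps $\cF$ onto the $\Q$-span of the colored partitions, because the
two spaces have the same generating function:
\[
\prod_{k\ge1}(1+q^k)(1+q^{2k})=\prod_{4\nmid k}\frac1{1-q^k},\qquad
\prod_{k\ge1}(1+q^k)^2=\prod_{k\text{ odd}}\frac1{(1-q^k)^2},
\]
in type $X$ and in the types $T$ respectively. Hence the $S_\la$ exist and form an
orthonormal basis. Let $K$ be their $\Z$-span. Expanding $S_\la$ in monomials
gives
\[
S_\la=\ip\la{\Gamma\vac},\qquad\text{where}\quad
\Gamma=\exp\sum_{a\in\cA}\frac{p_aU_a}{|a|}.
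\]
Define polynomials $g_b\in\cF$, of degree $|b|$, by
\[
g=\exp\sum_{a\in\cA}\frac{p_a\,a}{|a|}=1+\sum_{b\in\cB,\ |b|>0}g_b\,b ,
\]
and let $R$ be the ring they generate over $\Z$. We prove that $K=R$.

Relation~\eqref{e:ad} gives $\psi(v)\Gamma=\Gamma\psi(g^{-1}v)$, and
$\ip\vac{\Gamma w}=\ip\vac w$ for all $w$. Therefore, if
$\la=b_1\wedge\dots\wedge b_m$,
\begin{equation}\label{e:wick}
S_\la=\ip\vac{\psi(g^{-1}b_m^*)\cdots\psi(g^{-1}b_1^*)\vac}.
\end{equation}
Since $W$ is a ring, the coordinates of $g^{-1}=\sum_j(1-g)^j$ lie in $R$. Thus
$K\subseteq R$.

Now take $\la=b\wedge\iota$ in~\eqref{e:wick}. The leftmost operator is
$\psi(g^{-1})$. It can be replaced by $\psi(1)$, since its other terms are
insertions. Moreover $g$ preserves $B$, being the exponential of a skew operator.
Hence
\[
S_{b\wedge\iota}=B(1,g^{-1}b^*)=B(g,b^*)=g_b .
\]
So $1$ and the $g_b$ are orthonormal; let $C$ be their $\Z$-span. As the $p_a$
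are primitive, $\Delta g$ is the product of the two copies of $g$. The structure
constants of $W$ are integers, so $\Delta C\subseteq C\otimes C$ and
$\Delta R\subseteq R\otimes R$. For $c_1,\dots,c_k\in C$, adjunction with the
iterated coproduct reads
\[
\ip{c_1\cdots c_k}{f}=\sum\ip{c_1}{f_{(1)}}\cdots\ip{c_k}{f_{(k)}} .
\]
Taking $f\in C$ shows that $\ip RC\subseteq\Z$, and then taking $f\in R$ shows
that $\ip RR\subseteq\Z$. Every element of $R$ therefore has integer scalar
products with all the $S_\la$, and $R\subseteq K$.\qed

\subsection{Low degrees}

Let $x$, and $y$ in the types $T$, be the variables of degree $1$, in the order
of the table of colors. In $\Lambda$ put $x=p_1$. In the types $T$ set
\[
e_0=xy,\qquad e_\pm=\frac{x^2\pm y^2}2,\qquad\text{so that}\quad
e_+^2=e_-^2+e_0^2 .
\]

\begin{lemma}\label{l:low}
The element $x^4/2$ lies in $X$ but not in $\Lambda$. Each $T_\eps$ has the basis
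$e_0,e_+,e_-$ in degree $2$, and it contains $e_\eta^2/2$ if and only if
$\eta=\eps$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the component of level $n$ of $g$. In the types $T$ all
generators have odd level, so $g(z)g(-z)=1$. This gives $\gamma_2=\gamma_1^2/2$
and $\gamma_2^2/2=\gamma_1\gamma_3-\gamma_4$. The coordinates of $\gamma_2^2/2$
thus lie in the algebra. We find:
\[
\begin{array}{c|c|c}
&\gamma_2z^{-2}&\re(\gamma_2^2z^{-4})/2\\ \hline
T_0&e_++e_-\iota&e_0^2/2+e_-^2\\
T_-&e_++e_0\iota&e_-^2/2+e_0^2\\
T_+&e_-+e_0\iota&e_+^2/2-e_0^2
\end{array}
\]
The vectors $e_0,e_+,e_-$ are orthonormal in a space of dimension $3$. Two of them
are basis vectors, so the third is one up to sign. The last column now gives
$e_\eps^2/2\in T_\eps$. The three vectors $e_\eta^2/2$ have mutual scalar products
$\pm\frac12$, so a lattice contains at most one of them.

In type $X$, apply the homomorphism $\iota\mapsto1$, which kills the generators
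of even level. The same identity shows that the sum of the two coordinates of
$\gamma_1\gamma_3-\gamma_4$ is $x^4/2$. In $\Lambda$, the coefficient of $s_4$ in
$x^4$ is $1$.
\end{proof}

\section{Local results}\label{s:local}

\subsection{Completions}

An \emph{$n$-isomorphism} between SH-algebras is a graded bijective isometry
between their parts of degree at most $n$ which respects the unit and all
products of degree at most $n$. By adjunction it also respects coproducts.

\begin{lemma}\label{l:step}
An $(n-1)$-isomorphism $\phi:K\to H$ induces a bijective isometry
$L_n(K)\to L_n(H)$, $ab\mapsto\phi(a)\phi(b)$. Any extension of this isometry to
a bijective isometry $K_n\to H_n$ extends $\phi$ to an $n$-isomorphism.
\end{lemma}

\begin{proof}
If $a,b,c,d$ have positive degrees and $ab,cd$ have degree $n$, then
$\ip{ab}{cd}=\ip{a\otimes b}{\Delta c\,\Delta d}$ is computed in degrees less
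than $n$. So scalar products are preserved. Linear relations are preserved too,
since only the zero vector has norm $0$. The last claim is clear.
\end{proof}

A \emph{completion} of a lattice $L$ is an isometric embedding of $L$ in a
standard lattice such that every coordinate is nonzero on the image. Two
completions are identified if they differ by an isometry between their targets. A
completion of $L$ is determined by its restriction to any sublattice of finite
index.

Recall that $A_{m-1}$ and $D_m$ are the sublattices of $\Z^m$ on which the sum of
the coordinates is zero and even, respectively.

\begin{lemma}\label{l:root}
\begin{itemize}
\item[(a)] The lattices $\Z$, $A_{m-1}$ for $m\ne4$, and $D_m$ for $m\ge5$ have a
single completion. The lattice $A_3$ has at most two, and $D_4$ at most three.
\item[(b)] In a completion of an orthogonal sum of such lattices, distinct
summands use disjoint sets of coordinates, except that summands $A_1$ may form
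pairs using the same two coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(f_i)$ be the basis of the target and $(b_i)$ that of $\Z^m$. Vectors of
norm $1$ are of the form $\pm f_i$. Vectors of norm $2$, or \emph{roots}, are of
the form $\pm f_i\pm f_j$. Orthogonal roots have equal or disjoint supports, and
roots with scalar product $\pm1$ share exactly one coordinate.

(a) The roots $b_i-b_m$, $i<m$, have mutual scalar products $1$. The supports of
their images are therefore the edges of a star or of a triangle. For a star, the
images are $f_i-f_m$ after a signed permutation. A triangle requires $m=4$. The
target is then an overlattice of index $2$ of $A_3$, and there is only one, since
the quotient of the dual lattice by $A_3$ is cyclic of order $4$.

For $D_m$ with $m\geq5$, we may thus assume that $b_i-b_j\mapsto f_i-f_j$. The
image of $b_1+b_2$ is then $f_1+f_2+c(f_1+\dots+f_m)+w$, with $c\in\Z$ and $w$
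orthogonal to $f_1,\dots,f_m$. Its norm $2(1+c)^2+(m-2)c^2+\ip ww$ equals $2$, so
$c=0$ and $w=0$.

In $D_4$, the four orthogonal roots $b_1\pm b_2$, $b_3\pm b_4$ have a sum lying in
$2D_4$. Their images must therefore have equal supports in pairs, and the target
has rank $4$. It is an overlattice of index $2$. There are three of these, since
the quotient of the dual lattice by $D_4$ is $(\Z/2\Z)^2$.

(b) The claim is clear for summands $\Z$. The other summands are spanned by roots.
Suppose that roots $r,r'$ of different summands have the same support. If the
summand of $r$ is not $A_1$, it contains a root $r''$ with $\ip r{r''}=1$. This
root shares exactly one coordinate with $r'$, contradicting orthogonality. So both
summands are $A_1$, and no third root is orthogonal to both on the same support.
\end{proof}

\subsection{Decomposable elements}

Lemma~\ref{l:root} applies to our five algebras because of the following
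proposition, which is proved in Appendix~\ref{s:app}.

\begin{proposition}\label{p:dec}
Let $K\in\{\Lambda,X,T_0,T_+,T_-\}$ and $n\ge2$. Then $K_n$ is a completion of
$L_n(K)$. Moreover $L_n(K)$ has a sublattice of finite index which is the
orthogonal sum of a standard lattice and the following root lattice:
\[
\begin{array}{c|ll}
\Lambda&A_{n-1}&\\
X&A_{n-1}\ \text{ if }4\nmid n,&D_{3n/4}\ \text{ if }4\mid n\\
T_\eps&A_{n-1}\oplus A_{n-1}\ \text{ if $n$ is odd},&D_n\ \text{ if $n$ is even.}
\end{array}
\]
\end{proposition}

There are three situations in which we will meet more than one completion. In
each of them, every choice is realized by one of our algebras. We identify
lattices of decomposable elements by means of Lemma~\ref{l:step}.

\begin{proposition}\label{p:branch}
\begin{itemize}
\item[(a)] The algebras $\Lambda\otimes\Lambda$ and $T_0$ are $1$-isomorphic, and
$(T_0)_2$ is the only completion of $L_2(\Lambda\otimes\Lambda)$ in which the two
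summands $A_1$ are paired.
\item[(b)] The algebras $\Lambda$ and $X$ are $3$-isomorphic, and the completions
of $L_4(\Lambda)$ are $\Lambda_4$ and $X_4$.
\item[(c)] The algebras $T_0,T_+,T_-$ are $3$-isomorphic, and the completions of
their common lattice $L_4$ are $(T_0)_4$, $(T_+)_4$ and $(T_-)_4$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Call $x,y$ the two generators of degree $1$. The lattice $L_2$ is spanned by
the unit vector $xy$ and the roots $x^2,y^2$. If these roots have the same
support, the basis of the target is $e_0,e_+,e_-$ up to signs.

(b) The lattices $L_2(\Lambda)$ and $L_3(\Lambda)$ have a single completion, so
$x\mapsto x$ extends to a $3$-isomorphism. The lattice $L_4(\Lambda)$ has at most
two completions, and $\Lambda_4$ and $X_4$ are different since their ranks are $5$
and $4$.

(c) The map fixing $x$ and $y$ extends to degree $2$ by Lemma~\ref{l:low}, and to
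degree $3$ because $L_3$ has a single completion. The lattice $L_4$ has at most
three completions. It contains the elements $e_\eta^2$, so by Lemma~\ref{l:low}
the three listed completions are different.
\end{proof}

\section{The classification}\label{s:global}

\subsection{Proof of Theorem~\ref{t:main}}

Let $H$ be an SH-algebra. For each $n\geq0$ we construct a finite product
$K^{(n)}=\bigotimes_jK_j[d_j]$ and an $n$-isomorphism $\phi_n:K^{(n)}\to H$, such
that
\begin{equation}\label{e:ind}
d_j\le n,\qquad K_j=\Lambda\ \text{ if }n<2d_j,\qquad
K_j\ne X\ \text{ if }n<4d_j .
\end{equation}
We start with $K^{(0)}=\Z$.

Suppose that $K=K^{(n-1)}$ and $\phi_{n-1}$ are given. By Lemma~\ref{l:step} we
have an isometric embedding $\theta:L_n(K)\to H_n$. Let $M$ be spanned by the
basis vectors of $K_n$ that have positive degree in at least two factors. These
are decomposable, so there is an orthogonal decomposition
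\[
L_n(K)=M\oplus\bigoplus_{j:\ d_j\mid n}L_{n/d_j}(K_j).
\]
By Proposition~\ref{p:dec}, this lattice contains with finite index an orthogonal
sum of copies of $\Z$ and of root lattices. Conditions~\eqref{e:ind} for $n-1$
exclude $D_2$ and $D_3$, so Lemma~\ref{l:root} applies. A summand $A_1$ arises
only from $\Lambda[n/2]$, a summand $A_3$ only from $\Lambda[n/4]$, and a summand
$D_4$ only from some $T_\eps[n/4]$.

Whenever $\theta$ pairs two summands $A_1$, regard the two corresponding factors
as a single factor $(\Lambda\otimes\Lambda)[n/2]$, and redefine $M$ accordingly.
For a factor $C$, let $N_C\subseteq H_n$ be spanned by the basis vectors occurring
in $\theta(L_n(C))$. By Lemma~\ref{l:root}(b),
\[
H_n=\theta(M)\oplus\bigoplus_CN_C\oplus N,
\]
where $N$ is spanned by the remaining basis vectors.

Each $N_C$ is a completion of $L_n(C)$. By Lemma~\ref{l:root}, it equals the
completion $C_n$ unless $C$ is $(\Lambda\otimes\Lambda)[n/2]$, $\Lambda[n/4]$ or
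$T_\eps[n/4]$. In these three cases Proposition~\ref{p:branch} provides an algebra
$C'$, which is $(n-1)$-isomorphic to $C$ and for which $N_C$ is the completion
$C'_n$. It is respectively $T_0[n/2]$, one of $\Lambda[n/4]$ and $X[n/4]$, or some
$T_\eta[n/4]$. Replace $C$ by $C'$. Finally, add one factor $\Lambda[n]$ for each
basis vector of $N$.

The resulting product $K^{(n)}$ satisfies~\eqref{e:ind} and is $(n-1)$-isomorphic
to $K$. By construction, the induced isometry $L_n(K^{(n)})\to L_n(H)$ extends to
a bijective isometry $K^{(n)}_n\to H_n$. Lemma~\ref{l:step} gives $\phi_n$.

A factor with dilation $d$ is not modified after step $4d$, and factors with $d>m$
contribute nothing in degrees $1,\dots,m$. Hence the parts of $K^{(n)}$ and
$\phi_n$ of degree at most $m$ do not depend on $n\ge4m$. In the limit we obtain
the required isomorphism.
\medskip

For uniqueness, let $H=\bigotimes_jK_j[d_j]$. A basis vector of degree $n>0$ is
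primitive if and only if it is orthogonal to $L_n(H)$. By Proposition~\ref{p:dec},
the primitive basis vectors are therefore, up to signs, the generators $x$ and $y$
of the factors. Two of them, $x$ and $y$, belong to the same factor exactly when
$(x^2+y^2)/2\in H$, since otherwise $x^2$ and $y^2$ are roots with disjoint
supports. Lemma~\ref{l:low} then determines the type of each factor, as $x^4$ and
the $e_\eta^2$ do not depend on the signs or the order of the generators. The
dilation is the degree of the generators.\qed

\begin{proof}[Proof of Corollary~\ref{c:pos}]
Zelevinsky's theorem shows that (1) implies (2), and clearly (2) implies (3). By
Lemma~\ref{l:low}, each exceptional factor has a basis vector, $x$ or $e_\eps$,
which is nilpotent modulo $2$. So (3) forces all factors to be dilations of
$\Lambda$, and (1) follows.
\end{proof}

\subsection{Relation with earlier work}

Zelevinsky's theory has been extended to other ground rings, by Bean and
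Hoffman~\cite{BH} and by Chen~\cite{Chen}; both keep a positivity axiom. The
analysis of vectors of norm $2$ in Lemma~\ref{l:root} is of a classical kind, and
is familiar from the Brauer--Suzuki theory of exceptional characters;
see~\cite[Chapter~7]{Isaacs}. Attaching polynomials to the basis vectors of a
Heisenberg module is the point of view of Lam~\cite{Lam}.

Over the complex numbers, the construction of Section~\ref{s:col} is an instance
of the boson--fermion correspondence for neutral fermions, due to Date, Jimbo,
Kashiwara and Miwa~\cite{DJKM} and developed for several components
in~\cite{KvdL,tKvdL}. This is why the edges of $GX$ resemble the bars in the rule
of Morris for spin characters~\cite{Morris}. Likewise $X\otimes\Q$ is the
familiar Fock space of the basic representation of
$\widehat{\mathfrak{sl}}_4=\widehat{\mathfrak{so}}_6$. What we add is that these
four integral forms are closed under multiplication, and that together with
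$\Lambda$ they exhaust the possibilities.

\section{Graphs and character tables}\label{s:tables}

\subsection{Proof of Theorem~\ref{t:graph}}

Let $G$ be irreducible and multiplicative. Then $\Z V$ is an SH-algebra whose
primitive elements have rank at most $1$ in each degree. In its decomposition
there is thus no factor of type $T$, and distinct factors have their primitive
elements in disjoint sets of degrees. These sets are $\{dk:k\ge1\}$ for
$\Lambda[d]$ and $\{dk:4\nmid k\}$ for $X[d]$. Two sets of the first kind always
meet. Those of $X[d]$ and $X[e]$ are disjoint if and only if
$|v_2(d)-v_2(e)|\ge2$, and those of $X[d]$ and $\Lambda[e]$ if and only if
$v_2(e)\ge v_2(d)+2$. This gives the list of the theorem.

A nonzero operator $U_k$ is multiplication by the primitive element $U_kO$. This
element is proportional to the variable $p$ of degree $k$ of one factor. Both have
coefficients $0,\pm1$, so $U_kO=\pm p$, and $G$ is equivalent to the stated
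product. Conversely, these products are self dual, irreducible and multiplicative
by Proposition~\ref{p:heis} and Theorem~\ref{t:exist}.

A product connected by edges of length $1$ has no factor with $d_j>1$. Both $GR$
and $GX$ are connected by such edges, since one can always decrease a smallest
part by $1$.\qed

\subsection{The tables of $GX$}

Let $\mu=(1^{m_1}2^{m_2}\cdots)$ be a partition of $n$ with no part divisible by
$4$, and put $z_\mu=\prod k^{m_k}m_k!$. Let $\xi^\la_\mu$ be the signed number of
ascending paths from $\vac$ to $\la$ in $GX$ with steps of lengths
$\mu_1,\mu_2,\dots$. By Theorem~\ref{t:exist} these numbers form a square table,
and
\[
\sum_\la\xi^\la_\mu\xi^\la_\nu=\delta_{\mu\nu}z_\mu,\qquad
\sum_\mu\frac{\xi^\la_\mu\xi^\kappa_\mu}{z_\mu}=\delta_{\la\kappa}.
\]
For $n\le3$ this is the character table of the symmetric group, up to signs. For
$n=4$ it is, up to the signs of the rows,
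\[
\begin{array}{c|rrrr}
&1^4&21^2&2^2&31\\ \hline
\{4\}&2&0&2&1\\
\{4'\}&2&0&-2&1\\
\{3,1\}&4&0&0&-1\\
\{2,2'\}&0&2&0&0
\end{array}
\]

Stanley~\cite[Problem~6]{Stanley} suggested that the $r$th power of Young's
lattice has the smallest ranks among $r$-differential posets. Dai, Deng, Shi, Wu
and Yang~\cite{Dai} disproved this in rank $4$ for $r\geq3$, leaving $r=1,2$ open.
With signs the bound fails already for $r=1$, in every rank $n\ge4$, and by an
exponential factor. Indeed the edges of length $1$ of $GX$ satisfy
$DU-UD=\operatorname{Id}$. The number of vertices of level $n$ is the number of
partitions of $n$ with no part divisible by $4$. Its logarithm is asymptotic to
$\pi\sqrt{n/2}$ by~\cite{Hagis}, against $\pi\sqrt{2n/3}$ for Young's lattice.

\subsection{A characterization of Schur functions}

For $0\le m<\infty$ put
\[
H^{(m)}=X\otimes X[4]\otimes\dots\otimes X[4^{m-1}]\otimes\Lambda[4^m],
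\qquad H^{(\infty)}=\bigotimes_{j\ge0}X[4^j].
\]
Send the variable of degree $4^jk$ of the factor with dilation $4^j$ to
$2^{-j}p_{4^jk}$. This identifies $H^{(m)}\otimes\Q$ with $\Lambda\otimes\Q$,
equipped with the Hall scalar product.

\begin{corollary}\label{c:schur}
Suppose that a homogeneous orthonormal basis of $\Lambda\otimes\Q$ has integer
structure constants. Then, after substitutions $p_k\mapsto\pm p_k$, it spans
exactly one of the rings $H^{(m)}$, $0\le m\le\infty$. If moreover $p_1^4$ has an
odd coefficient in this basis, then $m=0$ and the basis consists of the Schur
functions, up to these substitutions and signs.
\end{corollary}

\begin{proof}
The span is an SH-algebra whose primitive elements have rank $1$ in every degree.
Its factor with dilation $1$ is $\Lambda$, and then there is no other factor, or it
is $X$. In the second case the remaining factors account exactly for the degrees
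divisible by $4$, and we repeat the argument. So the span is isomorphic to a unique
$H^{(m)}$. The isomorphism extends to an automorphism of $\Lambda\otimes\Q$
preserving primitive elements and norms, which must send $p_k$ to $\pm p_k$. The
last claim follows from Lemma~\ref{l:low}.
\end{proof}

Here is a classical situation in which positivity is not available. The unipotent
characters of the finite unitary groups $\mathrm U_n(q)$ span the same space as the
Deligne--Lusztig characters $R_\mu$ attached to the trivial characters of the
maximal tori. The $R_\mu$ are orthogonal of norm $z_\mu$. Lusztig induction sends
$R_\mu\otimes R_\nu$ to $R_{\mu\cup\nu}$ and preserves virtual characters. Since
the trivial character occurs once in $R_{1^4}$, Corollary~\ref{c:schur} identifies
the unipotent characters with Schur functions up to signs, as was proved by Lusztig
and Srinivasan~\cite{LS}.

\section{Extensions}\label{s:ext}

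Two questions are not settled here. First, Theorem~\ref{t:graph} assumes
multiplicativity. Without it one only knows that level $n$ of the graph contains
the lattice $\sum_{k<n}U_k\Z V_{n-k}$, which can be much smaller than $L_n$, and we
have no classification. Second, $GX$ has negative edges of length $1$, so it does
not decide Stanley's problem for $1$-differential posets. It does show that a proof
of the expected lower bound has to use the nonnegativity of $U$, and not only its
integrality.

\appendix

\section{Proof of Proposition~\ref{p:dec}}\label{s:app}

Congruences are taken modulo decomposable elements of $K$. We will show that every
basis vector of $K_n$ is congruent to $0$, except for those in one or two
\emph{families}; the $m$ vectors of a family are congruent to $\pm h$ for a single
element $h$. A family gives a sublattice $A_{m-1}$ of $L_n(K)$, and a sublattice
$D_m$ if $2h\equiv0$. In each case the number of summands of type $A$ will be the
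number of variables of degree $n$, which is the corank of $L_n(K)$. So the
sublattice obtained has finite index, and it visibly uses every coordinate.

For $\Lambda$, Giambelli's formula shows that a Schur function whose shape is not a
hook is decomposable. Pieri's rule shows that the $n$ hooks are congruent to
$\pm s_n$; see~\cite[Chapter~I]{Mac}.

Let $K$ be exceptional, and write $g=1+\gamma$ with $\gamma=\sum_{n>0}\gamma_n$ as
in Section~\ref{s:alg}. In~\eqref{e:wick} we may replace $g^{-1}$ by $1-\gamma$ and
keep only the terms involving $\gamma$ at most once. If $\la$ has at least four
elements, such a term contains more deletions than insertions, so $S_\la\equiv0$.
For a pair of size $n$ we get
\begin{equation}\label{e:pair}
S_{\{b,c\}}\equiv\pm B(b^*,\gamma_nc^*).
\end{equation}

If $n$ is odd, then $\gamma_n=\sum g_aa$, summed over the generators of level $n$.
By Lemma~\ref{l:count}, each of them gives a family $\cE(a)$ of $n$ vectors, as
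required.

From now on $n$ is even and $\gamma_n=(s+t\iota)z^n$. We use two consequences of
the fact that $g$ preserves $B$. The first is
\begin{equation}\label{e:two}
2s\equiv2t\equiv0,\qquad\text{unless $K=X$ and $n\equiv2\pmod4$.}
\end{equation}
Indeed $B(\gamma v,w)+B(v,\gamma w)\equiv0$ for all $v,w\in W$. Outside the
excluded case $\beta_{\ell+n}=\beta_\ell$, so elements of level $n$ are
self-adjoint for $B$. Taking $w=1$ and $v$ of level $-n$ gives~\eqref{e:two}.

The second is
\begin{equation}\label{e:diag}
B(b^*,\gamma_nb^*)\equiv0\qquad\text{for }b\in\cB\text{ of level }n/2 .
\end{equation}
To see this, expand in the basis $\{c,c^*:c\in\cB^+\}$:
\[
0=\tfrac12B(gb^*,gb^*)=\sum_{c\in\cB^+}B(c,gb^*)\,B(c^*,gb^*).
\]
The sum is finite. We have $B(b,gb^*)=1$, and every other factor is an element of
$K$ without constant term, so~\eqref{e:diag} follows. Two cases remain.
\medskip

\noindent\textbf{Case 1: $K$ is $X$ or $T_0$, and $n\equiv2\pmod4$.}
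Taking $b=\rho_+z^{n/2}$ in~\eqref{e:diag} gives $s+t\equiv0$, so
$\gamma_n\equiv s(1-\iota)z^n$. By~\eqref{e:pair}, the $n$ pairs with even levels,
counted in Lemma~\ref{l:count}, give vectors congruent to $\pm s$. Pairs with odd
levels give $0$ or $\pm2s$. The latter requires the color $\rho_-$, so it occurs
only for $T_0$, where $2s\equiv0$. We obtain $A_{n-1}$ for $X$ and $D_n$ for $T_0$.
\medskip

\noindent\textbf{Case 2: $K$ is $T_\pm$, or $4\mid n$.}
The colors of level $n/2$ are now $1$ and $\iota$. Relation~\eqref{e:diag} gives
$t\equiv0$ if $\beta_{n/2}=\pm\im$, and $s\equiv0$ if $\beta_{n/2}=\re$. Hence
$\gamma_n\equiv h\pi$, where $(h,\pi)$ is $(s,z^n)$ or $(t,\iota z^n)$
respectively, and $2h\equiv0$ by~\eqref{e:two}.

Multiplication by $\pi$ permutes $\cB$ up to signs. So by~\eqref{e:pair},
$S_{\{b,c\}}$ is congruent to $\pm h$ if $\pi c^*=\pm b$, and to $0$ otherwise. The
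condition $\pi c^*=\pm b$ is symmetric in $b$ and $c$, because $\pi$ is
self-adjoint for $B$. It never holds for $b=c$, because $B(b^*,\pi b^*)=0$ by the
choice of $\pi$.

The elements $c\in\cB^+$ with $\pi c^*\in\pm\cB^+$ are $\iota$, all those of levels
$1,\dots,n-1$, and exactly one of the two of level $n$. Their number equals the
number of elements of $\cB$ of levels $1,\dots,n$, which is $3n/2$ for $X$ and $2n$
for $T_\eps$. The family therefore has $3n/4$ or $n$ members, and we obtain
$D_{3n/4}$ or $D_n$.\qed

\end{document}
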